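\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cons}[Thm]{Construction}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Ques}[Thm]{Question}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Mh}{M^{!*}_{hom}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Cone}{Cone}

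\begin{document}

\title{Absolute intersection motive\\ and the standard conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We construct the absolute intersection motive of every smooth variety of
dimension at most three in characteristic zero. We prove that its existence
for all smooth complex varieties, with the expected realization, is equivalent
to the standard conjectures together with semi-regularity of the rings of
correspondences.
\end{abstract}

\noindent{\footnotesize Math.\ Subj.\ Class.\ (2020): 14C15
(14C25, 14C30, 14F42, 14F43).}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Fix a smooth complex variety $X$. In each degree $n$, forgetting supports gives
a morphism of pure Hodge structures
\[
u_n: \mathrm{Gr}^W_n H^n_c(X,\BQ) \longrightarrow \mathrm{Gr}^W_n H^n(X,\BQ) \; .
\]
The Hodge structures
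\[
\CH(u_n) := \ker(u_n) \oplus \im(u_n) \oplus \coker(u_n)
\]
make up the \emph{absolute intersection cohomology} of $X$, introduced by
Wildeshaus \cite{W1}. He expects them to come from a Chow motive. His candidate,
the \emph{absolute intersection motive} $M^{!*}(X)$, is defined only when the
boundary motive $\partial M(X)$ has a minimal weight filtration. The
expectation therefore has two parts.
\begin{enumerate}
\item[(E)] The motive $M^{!*}(X)$ exists.
\item[(R)] Its cohomology in degree $n$ is isomorphic to $\CH(u_n)$, for all $n$.
\end{enumerate}
Both are known when $\partial M(X)$ is of Abelian type, and some further
examples are worked out in \cite[Sect.~4]{W1}. This covers surfaces. It does not
cover threefolds, since any surface can occur in the boundary of a threefold.

The present paper determines the exact strength of this expectation. There are
three main results.

\medskip
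\noindent{\bf A.} \emph{Statements (E) and (R) hold for all smooth varieties of
dimension at most three. In this range, $M^{!*}(X)$ exists over any base field of
characteristic zero, and is a direct factor of the motive of every smooth
compactification} (Theorems~\ref{exist} and \ref{three}).

\medskip
\noindent{\bf B.} \emph{Modulo homological equivalence, the absolute intersection
motive exists in all dimensions. It satisfies (R) for all $X$ of dimension
$\le d$ if and only if the standard conjecture of Lefschetz type holds in
dimension $\le d-1$} (Proposition~\ref{hom} and Theorem~\ref{lefschetz}).

\medskip
\noindent{\bf C.} \emph{Statement (E) holds for all $X$ if and only if the
endomorphism ring of every Chow motive is semi-regular. Statements (E) and (R)
hold for all $X$ if and only if, in addition, the standard conjectures are true}
(Theorems~\ref{equiv} and \ref{main}).

\medskip
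A ring is \emph{semi-regular} if its quotient by the Jacobson radical is von
Neumann regular, and idempotents lift from that quotient. The condition in C
would follow from Kimura's finite dimensionality conjecture.

We do not prove (E) or (R) in general beyond dimension three. By B, doing so for
fourfolds would settle the Lefschetz standard conjecture for all threefolds,
which is open. By C, doing so in all dimensions would give Chow--K\"unneth
decompositions for all smooth projective varieties, Chow motives for the
intersection cohomology of all projective varieties, and the Hodge conjecture
for Abelian varieties (Corollary~\ref{conseq}).

\medskip
Section~\ref{1} is formal. It gives a necessary and sufficient condition for
an object to admit a minimal weight filtration; the sufficiency is modelled on
\cite[Thms.~1.3 and 2.2]{W2}. It also shows that a minimal factorization
splits off any other one, which answers the question in \cite[Rem.~3.12]{W1}.

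Section~\ref{2} attaches to a compactification of a $d$-dimensional variety $X$
a correspondence which controls $M^{!*}(X)$. This is a cycle of dimension $d-2$.
Hence finite dimensionality is needed only in dimension $d-2$, and not for the
boundary itself.

Section~\ref{3} computes the realization, and completes the proofs of A and B.
The closest relatives of A concern the usual intersection cohomology of a singular
threefold: see de Cataldo and Migliorini \cite{CM1} for Grothendieck motives, and
Rastogi and Vaish \cite{RV} for Chow motives. There one works with a resolution
of a given singular variety, whereas the boundaries considered here need not
admit any contraction. In arbitrary dimension, Corti and Hanamura \cite{CH}
construct intersection motives assuming the standard and Bloch--Beilinson--Murre
conjectures. The use of the Krull--Schmidt property to isolate a canonical direct
factor, which underlies B, also appears in the geometric extensions of Hone and
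Williamson \cite{HW}.

Section~\ref{4} contains the main geometric construction. Up to a twist, the
cone of \emph{any} morphism of Chow motives is a direct factor of the shifted
boundary motive of a smooth affine rational variety, with an explicit complement
(Theorem~\ref{univ}). This yields C. We borrow from Asok, Dubouloz and
{\O}stv{\ae}r \cite{ADO} the idea of using deformation spaces as smooth models of
$\BP^1$-suspensions. For another instance where the cohomology of open varieties
is shown to control cycles on projective ones, see van Dobben de Bruyn \cite{DB}.

Section~\ref{5} gives examples, and states the question which remains.

\medskip
\noindent{\bf Notation and conventions.} The base field $k$ has characteristic
zero. Motives, Chow groups and cohomology have rational coefficients. A smooth
variety is a smooth, separated, equidimensional $k$-scheme of finite type. We
write $M(X)$ and $M^c(X)$ for the motive and the motive with compact support in
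$DM_{gm}(k)$ \cite{V}, an asterisk for the dual, and $\{r\}$ for $(r)[2r]$. The
category $DM_{gm}(k)$ is pseudo-Abelian, and carries a bounded weight structure
whose heart is the category $CHM(k)$ of Chow motives \cite[Sect.~6]{B}. The motive
$M^c(X)$ has weights $\ge 0$, and $M(X)$ has weights $\le 0$ if $X$ is smooth
\cite[Cor.~1.14]{W3}. The object $\partial M(X)[1]$ is a cone of
$u: M(X) \to M^c(X)$. For $k \subset \BC$, we denote by $H^n$ the contravariant
Hodge realization in degree $n$.

A morphism $\rho: A \to B$ of an additive category is \emph{radical} if
$\id_A - g\rho$ is invertible for all $g: B \to A$. Such morphisms form a
two-sided ideal $\rad$ \cite[Sect.~1.4]{AK}. Two morphisms are \emph{isomorphic}
if they differ by isomorphisms of their sources and targets.

\section{Semi-regular morphisms}
\label{1}

Let $\CC$ be a $\BQ$-linear, pseudo-Abelian triangulated category with a bounded
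weight structure $w$.

\begin{Def}
A morphism $\delta: A \to B$ is \emph{semi-regular} if there is $h: B \to A$ with
\[
h \delta h = h \quad \text{and} \quad \delta - \delta h \delta \in \rad(A,B) \; .
\]
We call such an $h$ a \emph{pseudo-inverse} of $\delta$.
\end{Def}

If $h\delta h = h$, then $h\delta$ and $\delta h$ are idempotent. The morphism
$\delta$ maps $N := \im(h\delta)$ isomorphically to $\im(\delta h)$, and maps
$\ker(h\delta)$ to $\ker(\delta h)$. Its second component is
$\delta - \delta h \delta$. Thus $\delta$ is semi-regular if and only if
\[
\delta \cong \id_N \oplus \rho \; , \quad \text{with $\rho$ radical.}
\]
A ring is semi-regular if and only if each of its elements has a pseudo-inverse
\cite[Sect.~2]{N}.

We write weight filtrations concentrated at $1$ in the rotated form
\[
(\ast) \qquad
A \stackrel{\delta}{\longrightarrow} B \longrightarrow C \longrightarrow A[1] \; ,
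\qquad A \in \CC_{w \ge 0} \; , \; B \in \CC_{w \le 0} \; .
\]
Such a filtration is \emph{minimal} if $\delta$ is radical \cite[Def.~1.1]{W1}.

\begin{Prop} \label{crit}
Fix any weight filtration $(\ast)$. Then $C$ has a minimal weight filtration
concentrated at $1$ if and only if $\delta$ is semi-regular.
\end{Prop}

\begin{proof}
If $\delta \cong \id_N \oplus \rho$, then $C$ is a cone of $\rho$. This gives a
minimal weight filtration, since $\CC_{w \ge 0}$ and $\CC_{w \le 0}$ are stable
under direct factors.

Conversely, let $A' \stackrel{\delta'}{\to} B' \to C \to A'[1]$ be minimal. By
orthogonality, $\id_C$ extends to a morphism $(a,b)$ from this triangle to
$(\ast)$, and to a morphism $(a',b')$ in the other direction. The difference
$b'b - \id_{B'}$ becomes zero in $C$. It therefore factors through $\delta'$, and
is radical. So $b'b$ is an automorphism, and hence so is $a'a$.

It follows that the minimal triangle is a direct factor of $(\ast)$, with a
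complement of the form $A'' \to B'' \to 0 \to A''[1]$. Direct factors of exact
triangles are exact. Thus $A'' \to B''$ is an isomorphism, and
$\delta \cong \id_{A''} \oplus \delta'$.
\end{proof}

\begin{Lem} \label{reduce}
Let $\delta: A \to B$ be a morphism.

\noindent(a)~Let $a: A_0 \to A$ and $b: B \to B_0$ be such that
\[
\Hom(B_0,A_0) \longrightarrow \Hom(B,A) \; , \quad g_0 \longmapsto a g_0 b
\]
is surjective. If $h_0$ is a pseudo-inverse of $\delta_0 := b \delta a$, then
$h := a h_0 b$ is a pseudo-inverse of $\delta$.

\noindent(b)~Let $A \in \CC_{w \ge 0}$ and $B \in \CC_{w \le 0}$. Choose weight
filtrations $A_0 \stackrel{a}{\to} A \to A_{\ge 1}$ and
$B_{\le -1} \to B \stackrel{b}{\to} B_0$. Then $A_0, B_0 \in \CC_{w=0}$, and the
map in (a) is surjective.
\end{Lem}

\begin{proof}
(a)~We have $h \delta h = a h_0 \delta_0 h_0 b = h$. Put
$\rho := \delta - \delta h \delta$. Then
$b \rho a = \delta_0 - \delta_0 h_0 \delta_0$ is radical. Recall that $\id - xy$
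is invertible if and only if $\id - yx$ is. Since $\id - g_0 b \rho a$ is
invertible for all $g_0$, so is $\id - a g_0 b \rho$. Hence $\rho$ is radical.

(b)~The first claim follows from stability of $\CC_{w \ge 0}$ and $\CC_{w \le 0}$
under extensions. A morphism $B \to A$ lifts to $A_0$, because
$\Hom(B,A_{\ge 1}) = 0$. The lift factors through $B_0$, because
$\Hom(B_{\le -1},A_0) = 0$.
\end{proof}

\begin{Lem} \label{finite}
Let $\delta: A \to B$ factor through an object $T$ such that $\End(T)$ is
finite dimensional over $\BQ$ modulo a nil ideal. Then $\delta$ is semi-regular.\end{Lem}

\begin{proof}
Write $\delta = \beta\alpha$, with $\alpha: A \to T$. Assume that $\delta$ is not
radical. Then there is $g: B \to A$ such that $x := g\delta$ is not nilpotent. The
element $\alpha g \beta \in \End(T)$ is annihilated by a non-zero polynomial $P$,
and
\[
x P(x) = g \beta \, P(\alpha g \beta) \, \alpha = 0 \; .
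\]
So $\BQ[x]$ is finite dimensional, and its non-nilpotent ideal $x\BQ[x]$ contains
an idempotent $e \ne 0$. Write $e = g'\delta$, and put $h := eg'$. Then
$h\delta = e$ and $h \delta h = h$. Therefore
$\delta \cong \id_{N_1} \oplus \delta_1$, with $N_1 \ne 0$.

The morphism $\delta_1$ still factors through $T$. If it is not radical, repeat
the argument. After $m$ steps, the identity of $N_1 \oplus \ldots \oplus N_m$
factors through $T$. This gives $m$ non-zero orthogonal idempotents in $\End(T)$.
They remain non-zero modulo a nil ideal, so $m$ is bounded.
\end{proof}

The next lemma is used to pass from a direct sum to one of its summands.

\begin{Lem} \label{summand}
Let $\delta_i: A_i \to B_i$, $i = 1,2$, and assume that
$\delta := \delta_1 \oplus \delta_2$ is semi-regular. If $\delta_2 = 0$, or if
$\Hom(B_2,A_1) = 0$, then $\delta_1$ is semi-regular.
\end{Lem}

\begin{proof}
Let $h$ be a pseudo-inverse of $\delta$, with components $h_{ij}: B_j \to A_i$.
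Then
\[
h_{11} = h_{11} \delta_1 h_{11} + h_{12} \delta_2 h_{21} \; ,
\]
and the last term vanishes under either hypothesis. The morphism
$\delta_1 - \delta_1 h_{11} \delta_1$ is a component of
$\delta - \delta h \delta$, hence radical.
\end{proof}

Now fix $u: M_- \to M_+$, with $M_- \in \CC_{w \le 0}$ and
$M_+ \in \CC_{w \ge 0}$. Call $u = \pi i$ a \emph{pure factorization} if there are
exact triangles
\[
M_- \stackrel{i}{\longrightarrow} M \stackrel{d_-}{\longrightarrow} B
\longrightarrow M_-[1] \; , \qquad
A \stackrel{d_+}{\longrightarrow} M \stackrel{\pi}{\longrightarrow} M_+
\longrightarrow A[1] \; ,
\]
with $M \in \CC_{w=0}$, $A \in \CC_{w \ge 0}$ and $B \in \CC_{w \le 0}$. By the
octahedral axiom, $\delta := d_- d_+$ is part of a weight filtration $(\ast)$ of a
cone $C$ of $u$. The factorization is \emph{minimal} if $\delta$ is radical.
Minimal factorizations are unique up to isomorphism \cite[Sect.~2]{W1}.

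The proof of the following result is the abstract form of an argument used in
the examples of \cite[Sect.~4]{W1}.

\begin{Thm} \label{versal}
Assume that $C$ has a minimal weight filtration concentrated at $1$. Let
$(M,i,\pi)$ be any pure factorization. Then $\delta$ has a pseudo-inverse. For any
pseudo-inverse $h$, the endomorphism
\[
p := d_+ h d_-
\]
of $M$ is idempotent, and satisfies $pi = 0$ and $\pi p = 0$. The induced
factorization of $u$ through the direct factor $\ker(p)$ of $M$ is minimal.
\end{Thm}

\begin{proof}
A pseudo-inverse exists by Proposition~\ref{crit}. We have
$p^2 = d_+ h \delta h d_- = p$. The relations $pi = 0$ and $\pi p = 0$ follow from
$d_- i = 0$ and $\pi d_+ = 0$. Furthermore,
\[
p d_+ = d_+ (h\delta) \quad \text{and} \quad d_- p = (\delta h) d_- \; .
\]
So $d_+$ and $d_-$ respect the decompositions of $A$, $M$ and $B$ defined by
$h\delta$, $p$ and $\delta h$. On the images of these idempotents, they are
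isomorphisms, with inverses $h d_-$ and $d_+ h$. Splitting off the images leaves
exact triangles
\[
M_- \longrightarrow \ker(p) \longrightarrow \ker(\delta h) \longrightarrow M_-[1]
\]
and
\[
\ker(h\delta) \longrightarrow \ker(p) \longrightarrow M_+
\longrightarrow \ker(h\delta)[1] \; .
\]
The composition $\ker(h\delta) \to \ker(\delta h)$ is induced by
$\delta - \delta h \delta$, hence radical.
\end{proof}

\begin{Rem}
Every object of the bounded derived category of graded-polarizable mixed Hodge
structures has minimal weight filtrations \cite[Cor.~1.5, Ex.~1.12]{W1}. If $Y$ is
a smooth compactification of $X$, then $R\Gamma(Y)$ gives a pure factorization of
$R\Gamma_c(X) \to R\Gamma(X)$. By Theorem~\ref{versal}, the absolute intersection
complex is a direct factor of $R\Gamma(Y)$, compatibly with the factorizations.
This was left open in \cite[Rem.~3.12]{W1}.
\end{Rem}

\section{The boundary correspondence}
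\label{2}

Let $X$ be a smooth variety of dimension $d \ge 1$. By definition, $M^{!*}(X)$ is
the middle term of a minimal factorization of $u: M(X) \to M^c(X)$
\cite[Def.~2.5]{W1}.

\begin{Cons} \label{cons}
Let $Y$ be any smooth compactification of $X$, with complement $Z$. Localization
and duality \cite[Prop.~4.1.5, Thm.~4.3.7]{V} give exact triangles
\[
M(Z) \stackrel{d_+}{\longrightarrow} M(Y) \longrightarrow M^c(X)
\longrightarrow M(Z)[1] \; ,
\]
\[
M(X) \longrightarrow M(Y) \stackrel{d_-}{\longrightarrow} M(Z)^*\{d\}
\longrightarrow M(X)[1] \; .
\]
Thus $M(Y)$ gives a pure factorization of $u$. As before, put $\delta := d_- d_+$.

Choose a smooth projective variety $\tZ$ of dimension $d-1$ which maps onto $Z$.
(Resolve the components of $Z$, and multiply by projective spaces if necessary.)
Write $\iota: \tZ \to Y$ for the resulting morphism. Let $a: M(\tZ) \to M(Z)$ be the
induced morphism of motives, and put $b := a^*\{d\}$. Since
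$M(\tZ)^*\{d\} = M(\tZ)\{1\}$, we obtain a morphism of Chow motives
\[
\delta_0 := b \delta a : M(\tZ) \longrightarrow M(Y) \longrightarrow M(\tZ)\{1\} \; .
\]
We call it the \emph{boundary correspondence}. It is an element of
\[
CH^d(\tZ \times \tZ) = CH_{d-2}(\tZ \times \tZ) \; .
\]
\end{Cons}

\begin{Lem} \label{bc}
(a)~The morphisms $a$ and $b$ satisfy the surjectivity hypothesis of
Lemma~\ref{reduce}~(a).

\noindent(b)~The morphism $\delta_0$ factors through $M(T)\{1\}$, for a possibly
empty smooth projective variety $T$ of dimension $d-2$.
\end{Lem}

\begin{proof}
(a)~By duality and \cite[Prop.~4.2.9]{V},
\[
\Hom \bigl( M(Z)^*\{d\}, M(Z) \bigr) = \Hom \bigl( \BQ\{d\}, M(Z \times Z) \bigr)
= CH_d(Z \times Z) \; ,
\]
and similarly for $\tZ$. The map $g_0 \mapsto a g_0 b$ is push-forward along the
proper surjection $\tZ \times \tZ \to Z \times Z$. With rational coefficients, it
is surjective.

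(b)~Represent $\delta_0$ by a cycle $\sum_j n_j [T_j]$. Let $T$ be the disjoint union
of projective resolutions of the $T_j$, with projections $q_1, q_2: T \to \tZ$. Then
$\delta_0$ is the composition of the transpose $M(\tZ) \to M(T)\{1\}$ of $q_1$, of
multiplication by $n_j$ on the $j$-th component, and of $M(q_2)\{1\}$.
\end{proof}

\begin{Thm} \label{exist}
(a)~Assume that one of the motives $M(T)$, $M(\tZ)$, $M(Y)$ is finite dimensional
in the sense of Kimura. Then $\delta_0$ has a pseudo-inverse $h_0$, and
$M^{!*}(X)$ exists. It is the kernel of the idempotent
\[
p = d_+ a \, h_0 \, b d_- \in \End \bigl( M(Y) \bigr) \; .
\]
The image of $p$ is isomorphic to a direct factor of $M(T)\{1\}$.

\noindent(b)~If $d \le 3$, then $M^{!*}(X)$ exists. It is a direct factor of the motive
of every smooth compactification of $X$, compatibly with the factorizations of $u$.
\end{Thm}

\begin{proof}
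The numerically trivial endomorphisms of a finite dimensional motive form a nil
ideal \cite[Prop.~7.5]{Ki}, of finite codimension. So $h_0$ exists by
Lemma~\ref{finite}. By Lemmas~\ref{bc}~(a) and \ref{reduce}~(a), the morphism
$a h_0 b$ is a pseudo-inverse of $\delta$. Now apply Proposition~\ref{crit} and
Theorem~\ref{versal}.

The idempotents $p = (d_+ a)(h_0 b d_-)$ and $h_0 \delta_0 = (h_0 b d_-)(d_+ a)$
have isomorphic images, and the second one factors through $M(T)\{1\}$. This
proves~(a).

If $d \le 3$, then $T$ has dimension at most one, so $M(T)$ is finite dimensional
\cite{Ki}. This holds for every choice of $Y$.
\end{proof}

\section{Realization}
\label{3}

We keep the notation of Construction~\ref{cons}, and fix an embedding
$k \subset \BC$. The realization of $\delta_0$ is the composition
\[
H^n(\delta_0): H^{n-2}(\tZ)(-1) \stackrel{\iota_*}{\longrightarrow} H^n(Y)
\stackrel{\iota^*}{\longrightarrow} H^n(\tZ) \; .
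\]
The next two statements apply both to Chow motives and to motives modulo
homological equivalence.

\begin{Prop} \label{formula}
Let $h_0$ be a pseudo-inverse of $\delta_0$. Put $p := d_+ a h_0 b d_-$ and
$\rho := \delta_0 - \delta_0 h_0 \delta_0$. For all $n$, there is an isomorphism of
Hodge structures
\[
H^n \bigl( \ker(p) \bigr) \cong \CH(u_n) \oplus \im H^n(\rho) \; .
\]
\end{Prop}

\begin{proof}
We work in the semi-simple category of polarizable Hodge structures of weight $n$.
In $H := H^n(Y)$, consider $I := \im(\iota_*)$ and $J := \ker(\iota^*)$. By
\cite[Prop.~8.2.7, Cor.~8.2.8]{D},
\[
I = \ker \bigl( H \to H^n(X) \bigr) \quad \text{and} \quad
J = \ker \bigl( H \to H^n(Z) \bigr) \; .
\]
The localization sequences, and the weights of their terms, then identify $J$
with $\mathrm{Gr}^W_n H^n_c(X)$ and $H/I$ with $\mathrm{Gr}^W_n H^n(X)$. They
identify $u_n$ with the projection $J \to H/I$. Hence
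$\CH(u_n) \cong J \oplus H/(I+J)$. On the other hand,
$(I+J)/J \cong \iota^*(I) = \im H^n(\delta_0)$. Therefore,
\[
H \cong \CH(u_n) \oplus \im H^n(\delta_0) \; .
\]
Put $N := \im(h_0 \delta_0) \cong \im(p)$. Then
\[
H \cong H^n \bigl( \ker(p) \bigr) \oplus H^n(N) \; , \qquad
\im H^n(\delta_0) \cong H^n(N) \oplus \im H^n(\rho) \; .
\]
It remains to cancel $H^n(N)$.
\end{proof}

\begin{Lem} \label{num}
The cycle $\rho$ on $\tZ \times \tZ$ is numerically trivial.
\end{Lem}

\begin{proof}
A cycle of complementary dimension is a morphism $g: M(\tZ)\{1\} \to M(\tZ)$. The
element $g\rho$ lies in the Jacobson radical of $\End(M(\tZ))$. This ring acts on
cohomology through a finite dimensional quotient, so $g\rho$ acts nilpotently. By
the Lefschetz trace formula, the intersection number of $\rho$ with the transpose
of $g$ is zero.
\end{proof}

\begin{Thm} \label{three}
If $d \le 3$, then $H^n(M^{!*}(X)) \cong \CH(u_n)$ for all $n$.
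\end{Thm}

\begin{proof}
Choose $h_0$ as in Theorem~\ref{exist}. The cycle $\rho$ is numerically trivial,
and remains so over $\BC$. It has dimension $d-2 \le 1$. For such cycles, numerical
and homological equivalence agree \cite{L}. Now apply Proposition~\ref{formula}.
\end{proof}

For the rest of the section, let $k = \BC$. Denote by $\CM$ the pseudo-Abelian
category of motives modulo homological equivalence. The homotopy category
$K^b(\CM)$ has a bounded weight structure with heart $\CM$. It is pseudo-Abelian
\cite[Lemma~5.2.1]{B}. The weight complex \cite[Sect.~6]{B} gives an exact functor
\[
t: DM_{gm}(\BC) \longrightarrow K^b \bigl( CHM(\BC) \bigr) \longrightarrow K^b(\CM) \; .
\]
It respects weights, and extends the full functor $CHM(\BC) \to \CM$.

\begin{Prop} \label{hom}
(a)~The morphism $t(u)$ has a minimal factorization. Its middle term $\Mh(X)$ is a
direct factor of the homological motive of every smooth compactification of $X$.

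\noindent(b)~The morphism $\delta_0$ has a pseudo-inverse $h_0$ in $\CM$. For any
choice of $h_0$, the motive $\ker(p)$ of Proposition~\ref{formula} is isomorphic to
$\Mh(X)$.

\noindent(c)~If $M^{!*}(X)$ exists, then its image in $\CM$ is isomorphic to $\Mh(X)$.
\end{Prop}

\begin{proof}
The spaces of morphisms in $\CM$ are finite dimensional. By Lemma~\ref{finite},
all morphisms in $\CM$ are semi-regular. Part~(a) now follows from
Lemma~\ref{reduce}, Proposition~\ref{crit} and Theorem~\ref{versal}.

Let $A$ and $B$ be objects of $DM_{gm}(\BC)$, of weights $\ge 0$ and $\le 0$
respectively. We claim that
\[
\Hom(B,A) \longrightarrow \Hom(tB,tA)
\]
is surjective. Indeed, choose weight filtrations as in Lemma~\ref{reduce}~(b), and
apply that lemma to their images under $t$. Every morphism $tB \to tA$ comes from a
morphism $tB_0 \to tA_0$, and the latter lifts to $CHM(\BC)$.

By this claim and Lemma~\ref{bc}~(a), the morphisms $t(a)$ and $t(b)$ satisfy the
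hypothesis of Lemma~\ref{reduce}~(a). Part~(b) follows as in the proof of
Theorem~\ref{exist}. The claim also shows that $t$ maps radical morphisms $A \to B$
to radical morphisms. Hence $t$ preserves minimal factorizations, which gives~(c).
\end{proof}

Let $V$ be smooth and projective of dimension $m$, and let $L$ be cup product with a
hyperplane class. The \emph{Lefschetz standard conjecture} $B(V)$ asserts that for
all $j \le m$, the inverse of
\[
L^{m-j}: H^j(V) \longrightarrow H^{2m-j}(V)
\]
is induced by an algebraic correspondence. It is independent of $L$, and stable
under products. Over $\BC$, it implies that numerical and homological equivalence
agree on $V$, and its validity for all $V$ implies the other standard conjectures
\cite[Sect.~2, 3]{Kl}.

\begin{Thm} \label{lefschetz}
For $d \ge 1$, the following are equivalent.
\begin{enumerate}
\item[(1)] For all smooth $X$ of dimension $\le d$, and all $n$, the Hodge structures
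$H^n(\Mh(X))$ and $\CH(u_n)$ are isomorphic.
\item[(2)] For all smooth $X$ of dimension $\le d$, and all $n$, they have the same
dimension.
\item[(3)] Conjecture $B(V)$ holds for all smooth projective $V$ of dimension
$\le d-1$.
\end{enumerate}
For a given $X$, the conclusion of (1) holds as soon as $B(\tZ)$ does.
\end{Thm}

\begin{proof}
Assume $B(\tZ)$. Then numerical and homological equivalence agree on
$\tZ \times \tZ$. By Lemma~\ref{num}, we have $\rho = 0$ in $\CM$.
Propositions~\ref{hom}~(b) and \ref{formula} now give the last claim. In particular,
(3) implies (1). Clearly (1) implies (2).

Assume (2). We prove $B(V)$ by induction on $m = \dim V \le d-1$, the case $m = 0$
being trivial. Let $\mathcal{L}$ be a very ample line bundle on $V$. Put
$Y := \BP(\mathcal{O} \oplus \mathcal{L})$. Let $Z \cong V$ be the section with
normal bundle $\mathcal{L}$, and $X$ its complement. With $\tZ := Z$, the
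self-intersection formula gives $H^*(\delta_0) = L$. By (2) and
Propositions~\ref{hom}~(b) and \ref{formula}, we have $H^*(\rho) = 0$. So the
algebraic operator $\Lambda' := H^*(h_0)$, which has degree $-2$, satisfies
\[
L \Lambda' L = L \; .
\]
The hard Lefschetz theorem then shows that, for $j \le m-1$,
\[
\Lambda' L = \id \; \text{ on } H^j(V) \; , \qquad
L \Lambda' = \id \; \text{ on } H^{2m-j}(V) \; .
\]
This proves the required algebraicity for $j = m-1$. For $j = m$, there is nothing
to prove.

Let $j \le m-2$. Choose a smooth hyperplane section $s: V' \to V$, with Lefschetz
operator $L'$. Then $L = s_* s^*$, and $L^{m-j}$ is the composition
\[
H^j(V) \xrightarrow{\; s^* \;} H^j(V') \xrightarrow{(L')^{m-1-j}} H^{2m-2-j}(V')
\xrightarrow{\; s_* \;} H^{2m-j}(V) \; .
\]
The outer maps are isomorphisms, by the weak Lefschetz theorem. Their inverses are
$\Lambda' s_*$ and $s^* \Lambda'$, which are algebraic. The inverse of the middle
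map is algebraic by induction.
\end{proof}

\section{Correspondences at infinity}
\label{4}

The field $k$ is again arbitrary of characteristic zero. Call two morphisms of Chow
motives \emph{equivalent} if they become isomorphic after applying a twist $\{r\}$
to one of them, and adding to each an identity and a zero morphism between Chow
motives. This is an equivalence relation.

\begin{Lem} \label{stable}
A morphism equivalent to a semi-regular one is semi-regular.
\end{Lem}

\begin{proof}
Twisting is an auto-equivalence. Adding an identity does not change the cone, so
Proposition~\ref{crit} applies. Adding a zero morphism clearly preserves
semi-regularity, and so does removing one, by Lemma~\ref{summand}.
\end{proof}

The principal result of the section reads as follows.

\begin{Thm} \label{univ}
Let $f$ be a morphism of Chow motives. There is a morphism $g: P \to Q$ equivalent to
$f$ with the following property. For all sufficiently large $d$, there is a smooth
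affine rational variety $X$ of dimension $d$ such that
\[
\partial M(X)[1] \cong \Cone(g) \oplus \Cone \bigl( g^*\{d\} \bigr) \; .
\]
\end{Thm}

The proof uses three standard tools. Smooth schemes occurring in it need not be
connected or equidimensional.

\medskip
\noindent(i)~\emph{Affine models} \cite[Lemme~1.5]{J}. For every smooth
quasi-projective scheme $S$, there is an affine scheme $S'$ which is a torsor under
a vector bundle on $S$. The morphism $M(S') \to M(S)$ is an isomorphism. Every
morphism from an affine scheme to $S$ lifts to $S'$.

\medskip
\noindent(ii)~\emph{Gysin triangles} (\cite[Prop.~3.5.4]{V}, \cite[Sect.~1]{Dg}).
A smooth divisor $R_0$ in a smooth scheme $R$ gives an exact triangle
\[
M(R - R_0) \longrightarrow M(R) \stackrel{\gamma}{\longrightarrow} M(R_0)\{1\}
\longrightarrow M(R - R_0)[1] \; .
\]
It is compatible with products by a smooth scheme. It is functorial for morphisms
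$R' \to R$ of smooth schemes such that the scheme theoretic pre-image of $R_0$ is a
smooth divisor.

\medskip
\noindent(iii)~\emph{Deformation spaces.} Let $S \subset W$ be a closed immersion of
smooth quasi-projective schemes, and let $E$ be $\BA^1$ or $\BP^1$. Blow up
$S \times \{0\}$ in $W \times E$, and remove the strict transform of
$W \times \{0\}$. The result $D_E(S,W)$ is quasi-projective, and smooth over $E$.
Over $E - \{0\}$, it is the product with $W$. Its fibre over $0$ is the normal bundle
of $S$, whose motive is $M(S)$. Suppose given a morphism $R \to W \times E$ such
that the pre-image of $W \times \{0\}$ is a Cartier divisor, mapping to $S$. By the
universal property of blowing up, this morphism lifts to $D_E(S,W)$.

\medskip
We first replace $f$ by a sum of morphisms of schemes, and then by a single one.

\begin{Lem} \label{sum}
The morphism $f$ is equivalent to a morphism $M(\Gamma) \to M(S)$, with $\Gamma$ and
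$S$ non-empty, smooth and projective, whose restriction to each connected component
of $\Gamma$ is of the form $M(q_1) + \ldots + M(q_n)$, for morphisms of schemes
$q_j$ and some $n \ge 0$.
\end{Lem}

\begin{proof}
After a twist, the source and the target of $f$ are direct factors of $M(V)$ and
$M(S)$, with $V$ and $S$ non-empty, smooth and projective. Extending by zero, we may
assume that $f: M(V) \to M(S)$. A non-zero multiple of $f$, which is isomorphic to
$f$, is represented by a finite correspondence (\cite[Thm.~7.1]{FV}; see the proof
of \cite[Prop.~2.1.4]{V}). Write this multiple as $f_+ - f_-$, with $f_+$ and $f_-$
effective. Elementary row and column operations show that
\[
\begin{pmatrix} f_+ & \id \\ f_- & \id \end{pmatrix}:
M(V) \oplus M(S) \longrightarrow M(S) \oplus M(S)
\]
is isomorphic to $f \oplus \id_{M(S)}$. Replacing $V$ by $V \sqcup S$ and $S$ by
$S \sqcup S$, we may thus assume that $f$ is an effective finite correspondence.

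Let $V_0$ be a component of $V$. Over the generic point of $V_0$, the correspondence
$f$ is an effective zero cycle on $S$. Over a finite extension $K$ of $k(V_0)$, it
becomes a sum of rational points $q_1, \ldots, q_n$. Choose a smooth projective
model $\Gamma_0$ of $K$, on which the $q_j$ and the map $r$ to $V_0$ are morphisms.
The finite correspondences $f \circ r$ and $\sum_j q_j$ agree over the generic
point of $\Gamma_0$, hence they are equal.

Let $\Gamma$ be the disjoint union of the $\Gamma_0$. The morphism $r: \Gamma \to V$
is surjective and generically finite, so $M(r)$ is a split epimorphism. Therefore
$f \circ M(r)$ is isomorphic to the direct sum of $f$ and a zero morphism.
\end{proof}

\begin{Prop} \label{single}
There is a closed immersion $\phi: R \to W$ of smooth quasi-projective schemes such
that $W$ is irreducible and rational, $M(R)$ and $M(W)$ are Chow motives, and
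$M(\phi)$ is equivalent to $f$.
\end{Prop}

\begin{proof}
We may assume that $f: M(\Gamma) \to M(S)$ is as in Lemma~\ref{sum}. Embed an affine
model $S'$ of $S$ as a closed sub-scheme of $\BA^N$, and put
\[
\Sigma := D_{\BP^1}(S',\BA^N) \; .
\]
Denote by $\Sigma_0$ the fibre over $0$. Its complement is dense, and isomorphic to
$\BA^{N+1}$. In particular, $\Sigma$ is irreducible and rational. The first morphism
of the Gysin triangle is split by the structure morphism $\varepsilon_\Sigma$, so
\[
(\varepsilon_\Sigma,\gamma): M(\Sigma) \longrightarrow \BQ \oplus M(S)\{1\}
\]
is an isomorphism.

Let $R$ be an affine model of $\Gamma \times \BP^1$, so that
$M(R) = M(\Gamma) \oplus M(\Gamma)\{1\}$. We define a morphism
$\psi: R \to \Sigma$ separately over each component $\Gamma_0$ of $\Gamma$. Let $R'$
be the part of $R$ over $\Gamma_0$, and write $f = \sum_{j=1}^n M(q_j)$ on
$\Gamma_0$.

Choose $\tau: \BP^1 \to \BP^1$ of degree $n$, whose fibre over $0$ consists of
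distinct rational points $c_1, \ldots, c_n$. The fibre over $0$ of the composition
\[
R' \longrightarrow \BP^1 \stackrel{\tau}{\longrightarrow} \BP^1
\]
is the smooth divisor $R_1 \sqcup \ldots \sqcup R_n$, where $R_j$ is the pre-image of
$\Gamma_0 \times \{c_j\}$. Since $R_j$ is affine, the composition of
$R_j \to \Gamma_0$ with $q_j$ lifts to $S'$. Since $R'$ is affine, the resulting
morphism $\bigsqcup_j R_j \to S' \subset \BA^N$ extends to $R' \to \BA^N$. We have
now defined a morphism $R' \to \BA^N \times \BP^1$. By (iii), it lifts to $\Sigma$.
This lift is $\psi$.

The pre-image of $\Sigma_0$ in $R'$ is $\bigsqcup_j R_j$. Apply (ii) to $\psi$ and to
the projection $R' \to \Gamma_0 \times \BP^1$. We find that the restriction of
$\gamma \circ M(\psi)$ to $M(R') = M(\Gamma_0) \otimes M(\BP^1)$ equals
\[
\sum_{j=1}^n M(q_j) \otimes \gamma_j \; ,
\]
where $\gamma_j: M(\BP^1) \to \BQ\{1\}$ is the class of $c_j$. All $\gamma_j$ are
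equal to the projection from $M(\BP^1) = \BQ \oplus \BQ\{1\}$ to its second factor.
Moreover, $\varepsilon_\Sigma \circ M(\psi)$ is the structure morphism of $R$.
Altogether,
\[
M(\psi) = \varepsilon_\Gamma \oplus f\{1\}:
M(\Gamma) \oplus M(\Gamma)\{1\} \longrightarrow \BQ \oplus M(S)\{1\} \; .
\]
The structure morphism $\varepsilon_\Gamma$ is a split epimorphism. So $M(\psi)$ is
equivalent to $f$.

Finally, choose a closed immersion $e: R \to \BA^{N'}$, and put
$W := \Sigma \times \BA^{N'}$ and $\phi := (\psi,e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{univ}]
Let $\phi: R \to W$ be as in Proposition~\ref{single}, and put
$U := D_{\BA^1}(R,W)$. It contains $W \times \BG_m$ as a dense open subset, so it is
irreducible and rational. The morphism $\phi \times \id$ lifts to
$R \times \BA^1 \to U$. Over $0$, this lift is the zero section of the normal bundle,
and so induces an isomorphism of motives.

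Let $\kappa: \BQ\{1\} \to M(\BG_m)[1]$ be the last morphism of the Gysin triangle of
$(\BA^1,0)$. It is a split monomorphism, with complement $\BQ[1]$. By (ii), the last
morphism of the Gysin triangle of $U$ and its fibre over $0$ is isomorphic to
\[
M(\phi) \otimes \kappa: M(R)\{1\} \longrightarrow M(W) \otimes M(\BG_m)[1] \; .
\]
Hence $M(U)[1] \cong \Cone(M(\phi)\{1\}) \oplus M(W)[1]$. In other words, $M(U)[1]$
is a cone of
\[
g := \bigl( M(\phi)\{1\}, 0 \bigr): M(R)\{1\} \oplus M(W) \longrightarrow M(W)\{1\} \; .
\]
This is a morphism of Chow motives, and it is equivalent to $f$.

Let $X$ be the product of an affine model of $U$ with an affine space. It is smooth,
affine and rational, and $M(X) = M(U)$. Its dimension $d$ can be any sufficiently
large integer. By duality,
\[
M^c(X) \cong M(U)^*\{d\} \cong \Cone \bigl( g^*\{d\} \bigr) \; .
\]
The morphism $u: M(X) \to M^c(X)$ belongs to
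\[
\Hom \bigl( M(U), M(U)^*\{d\} \bigr) = CH^d(U \times U) \; .
\]
This group is zero for $d > 2\dim U$. The cone $\partial M(X)[1]$ of $u$ is then
$M(X)[1] \oplus M^c(X)$, as required.
\end{proof}

\begin{Thm} \label{equiv}
The following are equivalent.
\begin{enumerate}
\item[(1)] The motive $M^{!*}(X)$ exists for all smooth varieties $X$ over $k$.
\item[(2)] It exists for all smooth affine rational varieties over $k$.
\item[(3)] Every morphism in $CHM(k)$ is semi-regular.
\item[(4)] The endomorphism ring of every object of $CHM(k)$ is semi-regular.
\item[(5)] Every object of $DM_{gm}(k)$ has minimal weight filtrations, concentrated
at any integer.
\end{enumerate}
\end{Thm}

\begin{proof}
A morphism $P \to Q$ is equivalent to the endomorphism of $P \oplus Q$ which it
defines. So (3) and (4) are equivalent, by Lemma~\ref{stable}. Lemma~\ref{reduce}
and Proposition~\ref{crit}, applied to all shifts of an object, show that (3)
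implies (5). Clearly (5) implies (1), and (1) implies (2).

Assume (2), and let $f$ be a morphism in $CHM(k)$. Choose $g: P \to Q$ as in
Theorem~\ref{univ}. The group
\[
\Hom \bigl( P^*\{d\}, P \bigr) = \Hom \bigl( \BQ\{d\}, P \otimes P \bigr)
\]
vanishes for large $d$, since a fixed variety has no cycles of arbitrarily large
dimension. Fix such a $d$, for which the variety $X$ of Theorem~\ref{univ} exists.
Then $\partial M(X)[1]$ is a cone of the morphism of Chow motives
\[
g \oplus g^*\{d\}: P \oplus Q^*\{d\} \longrightarrow Q \oplus P^*\{d\} \; .
\]
By (2) and Proposition~\ref{crit}, this morphism is semi-regular. By
Lemma~\ref{summand}, so is $g$. By Lemma~\ref{stable}, so is $f$.
\end{proof}

\begin{Thm} \label{main}
For $k = \BC$, the following are equivalent.
\begin{enumerate}
\item[(1)] Statements (E) and (R) hold for all smooth varieties.
\item[(2)] The standard conjectures hold, and the endomorphism ring of every Chow
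motive is semi-regular.
\end{enumerate}
\end{Thm}

\begin{proof}
By Theorem~\ref{equiv}, statement (E) for all $X$ is equivalent to the second half
of (2). Assume that both hold. By Proposition~\ref{hom}~(c), the motives
$M^{!*}(X)$ and $\Mh(X)$ have the same cohomology. Theorem~\ref{lefschetz} then
shows that (R) for all $X$ is equivalent to $B(V)$ for all $V$.
\end{proof}

\begin{Cor} \label{conseq}
Assume (E) and (R) for all smooth complex varieties.

\noindent(a)~Every smooth projective complex variety has a Chow--K\"unneth
decomposition.

\noindent(b)~The intersection cohomology of every irreducible projective complex
variety is the realization of a Chow motive.

\noindent(c)~The Hodge conjecture holds for complex Abelian varieties.
\end{Cor}

\begin{proof}
Let $f$ be an endomorphism of a Chow motive $M$. By Theorem~\ref{main}, we have
$f \cong \id_N \oplus \rho$, with $\rho$ radical. The proof of Lemma~\ref{num} shows
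that $\rho$ is numerically trivial. By the standard conjectures, it is homologically
trivial. So $M$ has a direct factor $N$ with $H^n(N) \cong \im H^n(f)$ for all $n$.

For (a), let $f$ induce a K\"unneth projector; such an $f$ exists by the standard
conjectures. Then $N$ carries all the cohomology of $M$ in one degree, and none in
the others. Continue with a complement of $N$. The complement left at the end has
no cohomology, and can be added to any of the factors.

For (b), recall that intersection cohomology is the image of a motivated projector
on the cohomology of a projective resolution \cite{CM2}. Under the standard
conjectures, motivated classes are algebraic \cite{A}. Apply the first paragraph to a
cycle representing this projector.

Part~(c) holds because Hodge classes on Abelian varieties are motivated
\cite[Thm.~0.6.2]{A}.
\end{proof}

\section{Examples, and a question}
\label{5}

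Throughout this section, $k = \BC$.

\begin{Ex}
Let $X$ be a smooth threefold, and $Y$ a smooth compactification. By
Theorem~\ref{exist}, the complement of $M^{!*}(X)$ in $M(Y)$ is a direct factor of
the twisted motive of a curve. By the proofs of Proposition~\ref{formula} and
Theorem~\ref{three}, its cohomology is the image of $\iota^*\iota_*$. Therefore,
\[
M(Y) \cong M^{!*}(X) \oplus \BQ\{1\}^{\oplus r} \oplus M_1(\mathcal{A})\{1\}
\oplus \BQ\{2\}^{\oplus r} \; .
\]
Here $r$ is the rank of $\iota^*\iota_*: H^0(\tZ) \to H^2(\tZ)$, which by duality is
also the rank of $H^2(\tZ) \to H^4(\tZ)$. The term $M_1(\mathcal{A})$ is the degree
one part of the motive of an Abelian variety $\mathcal{A}$, such that
$H^1(\mathcal{A})(-1)$ is isomorphic to the image of
$H^1(\tZ)(-1) \to H^3(\tZ)$. No hypothesis on the motives of the boundary surfaces
is involved.
\end{Ex}

\begin{Ex}
Let $X$ be any dense open subset of an Abelian variety, or of a product of smooth
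projective curves. Then $M^{!*}(X)$ exists, by Theorem~\ref{exist}~(a) applied to
$M(Y)$. The complement of $X$ may be arbitrarily singular.
\end{Ex}

\begin{Ex}
Let $X$ be the complement of a simple normal crossing divisor in a smooth projective
fourfold, and assume that no component of the divisor is of general type. Tankeev
\cite{T} proved $B(V)$ for threefolds $V$ of Kodaira dimension $< 3$. By
Theorem~\ref{lefschetz}, the absolute intersection cohomology of $X$ is the
realization of the Grothendieck motive $\Mh(X)$.
\end{Ex}

For arbitrary fourfolds, Theorem~\ref{exist} reduces (E) to finite dimensionality of
the motives of surfaces. Given (E), Proposition~\ref{hom} and
Theorem~\ref{lefschetz} identify (R) with the Lefschetz standard conjecture for
threefolds. We do not know whether the two conditions in Theorem~\ref{main}~(2) are
both needed.

\begin{Ques}
Do the standard conjectures over $\BC$ imply that the endomorphism ring of every
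complex Chow motive is semi-regular?
\end{Ques}

An affirmative answer would make the conjunction of (E) and (R) equivalent to the
standard conjectures alone.

\begin{thebibliography}{CM2}

\bibitem[A]{A} Y.~Andr\'e, \emph{Pour une th\'eorie inconditionnelle des motifs},
Publ.\ Math.\ IH\'ES 83 (1996), 5--49.

\bibitem[AK]{AK} Y.~Andr\'e, B.~Kahn, \emph{Nilpotence, radicaux et structures
mono\"{\i}dales}, with an appendix by P.~O'Sullivan, Rend.\ Sem.\ Mat.\ Univ.\
Padova 108 (2002), 107--291.

\bibitem[AD{\O}]{ADO} A.~Asok, A.~Dubouloz, P.A.~{\O}stv{\ae}r, \emph{Geometric
models for algebraic suspensions}, Int.\ Math.\ Res.\ Not.\ (2023).

\bibitem[B]{B} M.V.~Bondarko, \emph{Weight structures vs.\ $t$-structures; weight
filtrations, spectral sequences, and complexes (for motives and in general)},
J.~K-Theory 6 (2010), 387--504.

\bibitem[CM1]{CM1} M.A.~de Cataldo, L.~Migliorini, \emph{Intersection forms,
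topology of maps and motivic decomposition for maps of threefolds},
arXiv:math/0504554.

\bibitem[CM2]{CM2} M.A.~de Cataldo, L.~Migliorini, \emph{The projectors of the
decomposition theorem are motivated}, Math.\ Res.\ Lett.\ 22 (2015), 1061--1088.

\bibitem[CH]{CH} A.~Corti, M.~Hanamura, \emph{Motivic decomposition and
intersection Chow groups, I}, Duke Math.\ J.\ 103 (2000), 459--522.

\bibitem[Dg]{Dg} F.~D\'eglise, \emph{Around the Gysin triangle I}, in: Regulators,
Contemp.\ Math.\ 571 (2012), 77--116.

\bibitem[D]{D} P.~Deligne, \emph{Th\'eorie de Hodge, III}, Publ.\ Math.\ IH\'ES 44
(1974), 5--77.

\bibitem[DB]{DB} R.~van Dobben de Bruyn, \emph{The equivalence of several
conjectures on independence of $\ell$}, \'Epijournal G\'eom.\ Alg\'ebrique 4 (2020).

\bibitem[FV]{FV} E.M.~Friedlander, V.~Voevodsky, \emph{Bivariant cycle cohomology},
in: Cycles, transfers, and motivic homology theories, Ann.\ of Math.\ Studies 143
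(2000), 138--187.

\bibitem[HW]{HW} C.~Hone, G.~Williamson, \emph{Geometric extensions}, preprint
(2023).

\bibitem[J]{J} J.-P.~Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en
$K$-th\'eorie alg\'ebrique}, Lect.\ Notes Math.\ 341 (1973), 293--316.

\bibitem[Ki]{Ki} S.-I.~Kimura, \emph{Chow groups are finite dimensional, in some
sense}, Math.\ Ann.\ 331 (2005), 173--201.

\bibitem[Kl]{Kl} S.L.~Kleiman, \emph{Algebraic cycles and the Weil conjectures},
in: Dix expos\'es sur la cohomologie des sch\'emas, North-Holland (1968), 359--386.

\bibitem[L]{L} D.I.~Lieberman, \emph{Numerical and homological equivalence of
algebraic cycles on Hodge manifolds}, Amer.\ J.\ Math.\ 90 (1968), 366--374.

\bibitem[N]{N} W.K.~Nicholson, \emph{Semiregular modules and rings}, Canad.\ J.\
Math.\ 28 (1976), 1105--1120.

\bibitem[RV]{RV} S.~Rastogi, V.~Vaish, \emph{Intersection complex of any threefold
as a Chow motive}, arXiv:2512.01297.

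\bibitem[T]{T} S.G.~Tankeev, \emph{On the standard conjecture of Lefschetz type for
complex projective threefolds.~II}, Izv.\ Math.\ 75 (2011), 1047--1062.

\bibitem[V]{V} V.~Voevodsky, \emph{Triangulated categories of motives over a field},
in: Cycles, transfers, and motivic homology theories, Ann.\ of Math.\ Studies 143
(2000), 188--238.

\bibitem[W1]{W1} J.~Wildeshaus, \emph{Absolute intersection motive},
arXiv:1707.05752.

\bibitem[W2]{W2} J.~Wildeshaus, \emph{Intermediate extension of Chow motives of
Abelian type}, Adv.\ Math.\ 305 (2017), 515--600.

\bibitem[W3]{W3} J.~Wildeshaus, \emph{Chow motives without projectivity},
Compos.\ Math.\ 145 (2009), 1196--1226.

\end{thebibliography}

\end{document}
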